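\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\MU}{\mathsf{MU}}
\newcommand{\KU}{\mathsf{KU}}
\newcommand{\LK}{\mathsf{LK}}
\newcommand{\MGL}{\mathsf{MGL}}
\newcommand{\KGL}{\mathsf{KGL}}
\newcommand{\BGL}{\mathsf{BGL}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Th}{\mathsf{Th}}
\newcommand{\thc}{\mathsf{th}}
\newcommand{\ch}{\mathsf{ch}}
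\newcommand{\id}{\mathsf{id}}
\newcommand{\lb}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}

\title{The first Chern class, $K$-theory and the Bott inverted projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof that inverting the Bott element on the infinite projective space yields homotopy algebraic $K$-theory, over every noetherian base scheme of finite Krull dimension.
The inverse map is the rank minus the Bott element times the first Chern class, and the only computation required is the projective bundle theorem.
The proof uses neither cobordism, nor Landweber exactness, nor the cohomology of Grassmannians.
We then recover the other two results of Naumann, Spitzweck and {\O}stv{\ae}r over such bases: the universal property of $\MGL$, and the identification of $K$-theory with the Landweber spectrum of the multiplicative formal group law.
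\end{abstract}

\maketitle
\tableofcontents

\section{Line bundles and $K$-theory}
\label{section:K}

A complex vector bundle is determined in $K$-theory by its rank and its first Chern class.
Indeed, the usual orientation of $\KU$ is $c_1(L)=\beta^{-1}(1-[L])$, where $\beta$ is the Bott element, so the splitting principle gives
\begin{equation}
\label{eq:CF}
[V]=\rk V-\beta c_1(V).
\end{equation}
Conner and Floyd \cite{CF} used this formula to lift $K$-theory classes to complex cobordism.
Its right hand side also makes sense in the theory represented by $\Sigma^\infty\CP^\infty_+[\beta^{-1}]$, which Snaith \cite{Sn1,Sn2} identified with $\KU$.
We shall see that \eqref{eq:CF} proves this identification, and that it does so in motivic homotopy theory.

\medskip
Let $S$ be a noetherian scheme of finite Krull dimension, with structure map $f\colon S\to\Spec\Z$.
A ring spectrum is a commutative monoid in the motivic stable homotopy category.
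The ring spectra $\Sigma^\infty\PP^\infty_+$, $\KGL$ and $\MGL$ over $S$ are the pullbacks of those over $\Z$; for $\KGL$ see \cite[\S6.2]{V} and \cite{PPR1}.
Unless $S$ is mentioned we work over $\Z$, and schemes are smooth and quasi-projective.

A pointed motivic space is \emph{finite} if it is built from spaces $X_+$, with $X$ a scheme, by finitely many homotopy pushouts.
Cohomology of pointed spaces is reduced, and the cohomology of a scheme $X$ is that of $X_+$.
Put $\TT=(\PP^1,\infty)\simeq\A^1/(\A^1\smallsetminus0)$.
For any ring spectrum $\EE$, put $\sigma=-\Sigma_\TT(1)\in\EE^{2,1}(\TT)$.
We use the following foundational results.

\begin{enumerate}[(A)]
\item
Homotopy classes of maps from a scheme to $\PP^\infty$ correspond to line bundles, by pulling back $\OO(-1)$.
Tensor product makes $\PP^\infty$ a commutative monoid \cite[Propositions 4.3.7 and 4.3.8]{MV}.

\item
For a scheme $X$, the ring $\KGL^{0,0}(X)$ is $K_0(X)$.
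The class $1-[\OO(-1)]$ on $\PP^1$ is $\sigma$ times a unit.
Moreover, $\Z\times\Gr$ represents $\KGL^{0,0}$ in the following sense.
Let $\tau_n$ be the tautological bundle on $\Gr_n=\Gr(n,2n)$, so that $\tau_{n+1}$ restricts to $\tau_n\oplus\OO$.
Let $G_n=\{-n,\dots,n\}\times\Gr_n$, pointed by $G_0$, and let $\xi_n\in K_0(G_n)$ be $[\tau_n]-n+d$ on $\{d\}\times\Gr_n$.
For every finite pointed space $X$, the map
\[
\colim_n[X,G_n]\longrightarrow\KGL^{0,0}(X),\qquad g\longmapsto g^*\xi_n,
\]
is bijective, where the brackets denote pointed unstable homotopy classes.
See \cite[Theorem 4.3.13]{MV}, \cite[\S6.2]{V} and \cite{PPR1}.

\item
The spectra $\Sigma^{p,q}\Sigma^\infty X$, with $X$ finite, are compact generators.
For finite $X$ and $Y$, every map $\Sigma^\infty X\to\Sigma^\infty Y$ comes from a pointed map $\TT^m\wedge X\to\TT^m\wedge Y$ for some $m$ \cite[\S5]{V}.

\item
Every quasi-projective scheme is the base of a torsor under a vector bundle whose total space is affine \cite[Lemme 1.5]{J}.
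\end{enumerate}

By (A), $\RR=\Sigma^\infty\PP^\infty_+$ is a ring spectrum, and a line bundle $L$ on $X$ has a class $\lb{L}\in\RR^{0,0}(X)$, with $\lb{\OO}=1$ and $\lb{L\otimes L'}=\lb{L}\lb{L'}$.
The Bott element $\beta\in\pi_{2,1}\RR$ is defined by
\begin{equation}
\label{eq:bott}
\beta\sigma=1-\lb{\OO(-1)}\quad\text{on }\PP^1.
\end{equation}
The class $[\OO(-1)]$ on $\PP^\infty$ gives the standard ring map $\varphi\colon\RR\to\KGL$, with $\varphi\lb{L}=[L]$.
It sends $\beta$ to a unit, also written $\beta$.
Hence the maps $\beta^{-n}\varphi$ extend to the telescope $\RR[\beta^{-1}]=\hocolim_n\Sigma^{-2n,-n}\RR$.

\begin{theorem}
\label{theorem:snaith}
Every such extension is an isomorphism
\[
\Sigma^\infty\PP^\infty_+[\beta^{-1}]\overset{\cong}{\longrightarrow}\KGL
\]
in $\SH(S)$.
Thus the ring map $\varphi$ exhibits $\KGL$ as the localization of $\RR$ at $\beta$.
\end{theorem}

The proof uses the additivity of the first Chern class and the splitting principle.
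Both are established from scratch in Section \ref{section:chern}.

\begin{proof}
All extensions induce the same map on the cohomology of compact objects, and the telescope commutes with $f^*$.
So we may assume $S=\Spec\Z$.
For finite pointed spaces $X$, put
\[
A^{*,*}(X)=\RR^{*,*}(X)[\beta^{-1}].
\]
This is an ordinary localization of rings, since $\beta^2$ is central.
By (C), we must show that $\varphi\colon A^{*,*}(X)\to\KGL^{*,*}(X)$ is bijective.
We may multiply a given class by a power of $\beta$ and replace $X$ by its smash product with a sphere.
It therefore suffices to prove, for all finite $X$, that
\begin{enumerate}[(a)]
\item $\varphi\colon A^{0,0}(X)\to\KGL^{0,0}(X)$ is surjective;
\item if $a\in\RR^{0,0}(X)$ and $\varphi(a)=0$, then $a$ vanishes in $A^{0,0}(X)$.
\end{enumerate}

\smallskip
\emph{Step 1: a section of $\varphi$.}
By \eqref{eq:bott}, the classes $c(L)=\beta^{-1}(1-\lb{L})$ make $A$ an oriented theory (Definition \ref{definition:oriented}), and their images orient $\KGL$.
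For a vector bundle $V$, set
\[
\ch(V)=\rk V-\beta c_1(V)\in A^{0,0}.
\]
This class is natural and additive on direct sums, and $\ch(L)=\lb{L}$.
Hence $\varphi\,\ch(V)=[V]$ for sums of line bundles, and then for all $V$ by the splitting principle.

Let $\eta_n\in A^{0,0}(G_n)$ be $\ch(\tau_n)-n+d$ on $\{d\}\times\Gr_n$.
Then $\eta_{n+1}$ restricts to $\eta_n$, $\eta_0=0$, and $\varphi(\eta_n)=\xi_n$.
By (B), the rule $s(g^*\xi_n)=g^*\eta_n$ defines a map of sets
\[
s\colon\KGL^{0,0}(X)\longrightarrow A^{0,0}(X).
\]
It is natural for pointed maps of finite spaces, and it satisfies $s(0)=0$ and $\varphi s=\id$.
This proves (a).

\smallskip
\emph{Step 2: the section on line bundles.}
We claim that for line bundles $L_i$ on a connected scheme $X$ and integers $n_i$,
\begin{equation}
\label{eq:lines}
s\Bigl(\sum n_i[L_i]\Bigr)=\sum n_i\lb{L_i}.
\end{equation}
By (D) and homotopy invariance we may assume that $X$ is affine.
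Then exact sequences of vector bundles split, so $\ch$ extends to a homomorphism on $K_0(X)$.
Any $\alpha\in K_0(X)$ has the form $[V]-k$, with $V$ a summand of a trivial bundle.
Therefore $\alpha=g^*\xi_n$ for a morphism of schemes $g\colon X\to\{d\}\times\Gr_n$, and
\[
s(\alpha)=g^*\eta_n=\ch(g^*\tau_n)-n+d=\ch(\alpha).
\]
This implies \eqref{eq:lines}.

\smallskip
\emph{Step 3: injectivity.}
Let $a$ be as in (b).
As a map $\Sigma^\infty X\to\RR$, it factors through some $\Sigma^\infty\PP^N_+$.
By (C) it comes from a pointed map
\[
g\colon\TT^m\wedge X\longrightarrow Y=\TT^m\wedge\PP^N_+.
\]
This means that $\Sigma_\TT^ma=g^*\Sigma_\TT^m\lb{\OO(-1)}$.
Multiplying by $(-\beta)^m$, we get
\[
(\beta\sigma)^{\times m}\times a=g^*y,
\qquad\text{where }y=(\beta\sigma)^{\times m}\times\lb{\OO(-1)}\in A^{0,0}(Y).
\]
The map $\PP^1_+\to\TT$ has a stable section, so $A^{0,0}(Y)$ injects into $A^{0,0}((\PP^1)^m\times\PP^N)$.
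By \eqref{eq:bott}, the image of $y$ is
\[
(1-\lb{L_1})\cdots(1-\lb{L_m})\lb{L_{m+1}},
\]
where $L_i$ is the tautological bundle of the $i$th factor.
This is an integral combination of classes of line bundles, so \eqref{eq:lines} gives $s\varphi(y)=y$.
By naturality,
\[
(\beta\sigma)^{\times m}\times a=g^*s\varphi(y)=s\varphi\bigl((\beta\sigma)^{\times m}\times a\bigr)=s(0)=0.
\]
Suspension and multiplication by $\beta$ are bijective in $A$, so $a$ vanishes in $A^{0,0}(X)$.
\end{proof}

\begin{remark}
Neither the additivity of $s$ on general spaces nor its compatibility with Bott periodicity had to be checked.
No multiplication on the telescope was needed.
With finite complexes in place of finite motivic spaces, the same three steps prove Snaith's theorem for $\KU$.
\end{remark}

Theorem \ref{theorem:snaith} is due to Gepner--Snaith \cite{GS} and Spitzweck--{\O}stv{\ae}r \cite{SO}.
The proof in \cite{GS} computes the oriented cohomology of Grassmannians and of $\BGL$, determines the primitive elements, and compares two towers of mapping spaces.
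Naumann--Spitzweck--{\O}stv{\ae}r \cite{NSO1} combine the motivic Landweber exact functor theorem, Brown representability, the cellularity of $\KGL$, a calculation of $\MGL_{*,*}\KGL$, and a universal property from \cite{SO}.
Annala--Iwasa \cite{AI} prove a refinement without $\A^1$-invariance, which we do not address.
Their argument again rests on the cohomology of the moduli of vector bundles.
For recent Real and equivariant refinements of Snaith's theorem, see \cite{QZ} and \cite{Sch}.

The closest precedent for our argument is the proof of the motivic Conner--Floyd theorem by Panin--Pimenov--R\"ondigs \cite{PPR2}, which follows \cite{CF}.
We take two ideas from it: to build an unstable section out of $c_1$, and to test injectivity on the spaces of the source spectrum.
For $\MGL$ that test requires a separate study of Thom spaces over Grassmannians.
Our observation is that the method applies to $\RR$ itself, where the test is automatic because the universal class $y$ is a combination of line bundles.
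We have not found this argument in the literature.
Unstable sections of $\varphi$ also exist before inverting $\beta$, by the theorem of Segal and Becker \cite{Se,Be} in topology; see \cite{JP} for a motivic version over fields.
We do not use these.

\medskip
The paper \cite{NSO1} proves two results about cobordism along with Theorem \ref{theorem:snaith}.
An \emph{orientation} of a ring spectrum $\EE$ is a class in $\EE^{2,1}(\PP^\infty)$ which restricts to $\sigma$ on $\PP^1$.
Equivalently, through the zero section $\PP^\infty\to\Th(\OO(-1))$, it is a Thom class for $\OO(-1)$; see \cite{PPR3}.
In particular $\MGL$ has a tautological orientation.

\begin{theorem}
\label{theorem:universal}
For every ring spectrum $\EE$ in $\SH(S)$, evaluation on the tautological orientation is a bijection from ring maps $\MGL\to\EE$ to orientations of $\EE$.
\end{theorem}

Regard $\MU_*$ as the Lazard ring, and let it act on $\Lambda=\Z[\beta,\beta^{-1}]$ through the formal group law $x+y-\beta xy$.
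A \emph{Tate object} is an object of the localizing subcategory of $\SH(S)$ generated by the spheres $S^{p,q}$.

\begin{theorem}
\label{theorem:LK}
There is a multiplicative isomorphism of homology theories on $\SH(S)$
\[
\MGL_{*,*}(-)\otimes_{\MU_*}\Lambda\cong\KGL_{*,*}(-).
\]
Every Tate object $\LK$ representing the left hand side is isomorphic to $\KGL$.
\end{theorem}

These are proved in Section \ref{section:MGL}.
Theorem \ref{theorem:snaith} does not depend on them.

\section{Chern classes and Thom classes}
\label{section:chern}

The results of this section are standard.
The definition of Chern classes is Grothendieck's \cite{Gro}, and the use of supports follows Panin--Smirnov \cite{P} and an argument of Morel reproduced in \cite{NSO1}.
We arrange the proofs as one induction.
Only the base $\Z$ is needed.

\begin{definition}
\label{definition:oriented}
Let $\EE$ be a ring spectrum and $b$ a central homogeneous element of its coefficient ring, possibly $b=1$.
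The theory $A^{*,*}=\EE^{*,*}(-)[b^{-1}]$ on finite pointed spaces is \emph{oriented} if it is equipped with natural classes $c(L)\in A^{2,1}(X)$, for line bundles $L$ on schemes $X$, such that $c(\OO_{\PP^1}(-1))=\sigma$.
\end{definition}

By (A), an orientation of $\EE$ provides such classes.
We abbreviate $A^{*,*}$ to $A$, and write $A_Z(X)=A(X/(X\smallsetminus Z))$ for closed $Z\subset X$.
Localization is exact, so $A$ has long exact sequences, excision, homotopy invariance and products $A_Z\otimes A_{Z'}\to A_{Z\cap Z'}$.
Restricting $\sigma$ to $\infty$ shows that $c(\OO)=0$.

With the convention $\Sigma^{p,q}=\Sigma_{S^1}^{p-2q}\Sigma_\TT^q$, a class of bidegree $(2q,q)$ commutes with a class of weight $q'$ up to $\epsilon^{qq'}$.
Here $\epsilon$ is the class of the twist of $\TT\wedge\TT$.
Since $\epsilon^2=1$, this explains why $\beta^2$ is central.
In an oriented theory $\epsilon=1$, so all classes of bidegree $(2q,q)$ are central.
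Indeed, the twist of $\A^2$ differs from $\mathrm{diag}(-1,1)$ by elementary matrices, and the automorphism $[v:w]\mapsto[-v:w]$ of $\PP^1$ preserves $\OO(-1)$, hence $\sigma$.

Let $\PP(V)$ be the scheme of lines in a vector bundle $V$.
On any such scheme, put $x=c(\OO(-1))$.

\begin{proposition}
\label{proposition:chern}
Let $A$ be an oriented theory, and let $V$ and $W$ be vector bundles on $X$, with $V$ of rank $r$.
\begin{enumerate}[(i)]
\item
The $A(X)$-module $A(\PP(V))$ is free on $1,x,\dots,x^{r-1}$.
Hence there is a unique polynomial
\[
p_V(t)=t^r-c_1(V)t^{r-1}+\dots+(-1)^rc_r(V),\qquad c_i(V)\in A^{2i,i}(X),
\]
with $p_V(x)=0$.
For a line bundle, $c_1(L)=c(L)$.
\item
We have $p_{V\oplus W}=p_Vp_W$.
In particular, $c_1$ is additive.
\item
The $A(X)$-module $A(\Th(V))$ is free on a natural class $\thc(V)$, with $\thc(\OO)=\Sigma_\TT(1)$ and $\thc(V\oplus W)=\thc(V)\thc(W)$.
The collapse map $\PP(V\oplus\OO)\to\Th(V)$ induces a split injection of $A(X)$-modules sending $\thc(V)$ to $(-1)^rp_V(x)$.
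\end{enumerate}
\end{proposition}

\begin{proof}
Suppose (i) holds for $V$, and let $U$ be any vector bundle on $X$.
The complement of $\PP(U)$ in $\PP(V\oplus U)$ is a vector bundle over $\PP(V)$, and the powers of $x$ extend from $\PP(V)$ to $\PP(V\oplus U)$.
We get a split exact sequence of $A(X)$-modules
\begin{equation}
\label{eq:support}
0\longrightarrow A_{\PP(U)}(\PP(V\oplus U))\longrightarrow A(\PP(V\oplus U))\longrightarrow A(\PP(V))\longrightarrow0.
\end{equation}
Thus $(-1)^rp_V(x)$ lifts uniquely to a class $a_V$ with support in $\PP(U)$.
For $U=\OO$, excision to the open subscheme $V\subset\PP(V\oplus\OO)$ identifies the left hand term with $A(\Th(V))$, and we define $\thc(V)=a_V$.
This gives the last assertion of (iii), and $\thc(\OO)=-\sigma=\Sigma_\TT(1)$.

Part (i) is trivial in ranks at most one.
Assume it in ranks at most $n$, and suppose $\rk(V\oplus W)\le n$.
On $\PP(V\oplus W\oplus\OO)$ we have the class $a_V$ with support in $\PP(W\oplus\OO)$ and the class $a_W$ with support in $\PP(V\oplus\OO)$.
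Their product has support in $\PP(\OO)$, which is disjoint from $\PP(V\oplus W)$.
So $p_V(x)p_W(x)$ vanishes on $\PP(V\oplus W)$, proving (ii).
Uniqueness of lifts now gives $a_Va_W=\thc(V\oplus W)$.

On the open subscheme $V\oplus W$, the class $a_V$ has support in $0\oplus W$.
By homotopy invariance it is pulled back from its restriction to $V\oplus0$.
That restriction is $\thc(V)$, by uniqueness of lifts on $\PP(V\oplus\OO)$.
The same applies to $a_W$, and so $\thc(V\oplus W)=\thc(V)\thc(W)$.

In particular $\thc(\OO^r)=\Sigma_\TT^r(1)$ is a free generator for $r\le n$.
Mayer--Vietoris over a finite trivializing cover gives (iii) in these ranks.
Finally take $V=\OO^n$ and $U=\OO$ in \eqref{eq:support}.
The kernel is free on $p_V(x)=x^n$, and the quotient is free on $1,\dots,x^{n-1}$.
This proves (i) for $\OO^{n+1}$, and Mayer--Vietoris extends it to all bundles of rank $n+1$.
\end{proof}

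\begin{corollary}[Splitting principle]
\label{corollary:splitting}
There is a map $\pi\colon X'\to X$ with $\pi^*V=L_1\oplus\dots\oplus L_r$, such that $A(X')$ is free over $A(X)$ on the monomials $\prod c(L_i)^{e_i}$ with $0\le e_i\le r-i$.
In particular $\pi^*$ is a split injection of $A(X)$-modules.
\end{corollary}

\begin{proof}
The flag scheme of $V$ is a tower of projective bundles, to which (i) applies.
Let $X'$ be the scheme of splittings of the universal flag.
It is a tower of torsors under vector bundles over the flag scheme, so it has the same cohomology.
\end{proof}

This completes the proof of Theorem \ref{theorem:snaith}.

\section{The spectra $\MGL$ and $\LK$}
\label{section:MGL}

Over $\Z$, our proof of Theorem \ref{theorem:universal} follows the classical route, as in Vezzosi \cite{Ve} and Panin--Pimenov--R\"ondigs \cite{PPR3}, though we need only generators for the cohomology of Grassmannians.
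An adjunction then treats every $S$.
It replaces the theory of Chern classes over nonregular bases developed in \cite{NSO1}.

Recall that $\MGL=\hocolim_nM_n$, where $M_n=\Sigma^{-2n,-n}\Sigma^\infty\Th(\tau_n)$ \cite[\S6.3]{V}.
Call a vector bundle \emph{embeddable} if it is a subbundle of a trivial bundle.
The Gauss map of an embeddable bundle $V$ of rank $r$ defines a natural class $u(V)\in\MGL^{2r,r}(\Th(V))$.
It does not depend on the embedding, since two embeddings are linearly homotopic in the direct sum of their targets.
By the construction of the ring spectrum $\MGL$, we have $u(\OO)=\Sigma_\TT(1)$ and $u(V\oplus W)=u(V)u(W)$, and $u(\tau_n)$ is the structure map $M_n\to\MGL$.
The tautological orientation $x$ is the restriction of $u(\OO(-1))$ to the zero section.

\begin{lemma}
\label{lemma:u}
In $\MGL$-cohomology, $u(V)=\thc(V)$ for every embeddable $V$.
\end{lemma}

\begin{proof}
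By Proposition \ref{proposition:chern}(iii) and the splitting principle, it suffices to treat $\OO(-1)$ on $\PP^N$.
There $u=g_N\cdot\thc$ for elements $g_N\in\MGL^{*,*}[x]/(x^{N+1})$ compatible with restriction.
Both $u$ and $\thc$ restrict to $x$ on the zero section.
Hence $xg_{N+1}=x$, which forces $g_N=1$.
\end{proof}

\begin{lemma}
\label{lemma:limit}
For an oriented ring spectrum $\EE$ over $\Z$, restriction gives isomorphisms
\[
\EE^{*,*}(\MGL)\cong\varprojlim\EE^{*,*}(M_n),\qquad
\EE^{*,*}(\MGL\wedge\MGL)\cong\varprojlim\EE^{*,*}(M_n\wedge M_n).
\]
\end{lemma}

\begin{proof}
For a scheme $X$, let $B\subset\EE^{*,*}(X\times\Gr_n)$ be the $\EE^{*,*}(X)$-subalgebra generated by the $c_i(\tau_n)$.
Let $F$ be the flag scheme of $\tau_n$ over $X\times\Gr_n$, with successive quotients $L_i$.
It is also a tower of projective bundles over $X$, so the $c(L_i)$ generate $\EE^{*,*}(F)$ as an $\EE^{*,*}(X)$-algebra.
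By (ii), their elementary symmetric functions are the $c_i(\tau_n)$.
The monomials of Corollary \ref{corollary:splitting} span the polynomial ring over the symmetric polynomials, so they span $\EE^{*,*}(F)$ over $B$.
They are a basis over $\EE^{*,*}(X\times\Gr_n)$, and therefore $B=\EE^{*,*}(X\times\Gr_n)$.

Taking $X=\Spec\Z$ and then $X=\Gr_n$, we see that Chern classes of tautological bundles generate $\EE^{*,*}(\Gr_n)$ and $\EE^{*,*}(\Gr_n\times\Gr_n)$.
These classes and the Thom classes extend from stage $n$ to stage $n+1$.
Both towers in the statement are thus surjective, and the Milnor sequence gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:universal}]
Since $f^*$ is symmetric monoidal, its right adjoint takes $\EE$ to a ring spectrum $f_*\EE$ over $\Z$.
The adjunction identifies ring maps $f^*\MGL\to\EE$ with ring maps $\MGL\to f_*\EE$.
It also identifies orientations of $\EE$ with those of $f_*\EE$, compatibly with evaluation.
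So we may assume $S=\Spec\Z$.

Let $\theta\colon\MGL\to\EE$ be a ring map, and orient $\EE$ by $\theta(x)$.
Then $\theta$ preserves the classes constructed in Proposition \ref{proposition:chern}.
By Lemma \ref{lemma:u}, its restriction to $M_n$ is $\thc(\tau_n)$.
By Lemma \ref{lemma:limit}, $\theta$ is determined by the orientation.

Conversely, given an orientation, the compatible classes $\thc(\tau_n)$ define a map $\theta\colon\MGL\to\EE$.
We have $\theta u(V)=\thc(V)$ for every embeddable $V$, since some $V\oplus\OO^k$ is a pullback of some $\tau_n$.
The case $V=0$ says that $\theta$ is unital.
The case $V=\tau_n\times\tau_n$ says that $\theta$ is multiplicative on $M_n\wedge M_n$, so $\theta$ is a ring map by Lemma \ref{lemma:limit}.
The case $V=\OO(-1)$ says that $\theta(x)$ agrees with the given orientation on each $\PP^N$.
They agree on $\PP^\infty$ because the tower $\EE^{*,*}(\PP^N)$ is surjective.
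\end{proof}

The idea of deducing a Conner--Floyd isomorphism from Theorem \ref{theorem:snaith} comes from \cite{SO} and \cite{GS}; see also \cite{AHI}.
Here is a direct form of the deduction.

\begin{proof}[Proof of Theorem \ref{theorem:LK}]
For a spectrum $\EE$ over $\Z$, we consider both the cohomology $\EE^{*,*}(C)$ of compact objects $C\in\SH(\Z)$ and the homology $\EE_{*,*}(Y)=\pi_{*,*}(f^*\EE\wedge Y)$ of objects $Y\in\SH(S)$.
A class in $\EE^{*,*}(C)$ can be pulled back along a map $\Sigma^{p,q}C'\to C$.
It can also be evaluated on an element of $\pi_{*,*}(f^*C\wedge Y)$ to give a class in $\EE_{*,*}(Y)$.
Call an operation \emph{natural} if it commutes with both procedures; maps of spectra over $\Z$ induce natural operations.
By compactness, every $\RR$-class arises in one of these ways from $\lb{\OO(-1)}$ on some $\PP^N$, and every $\MGL$-class from some $u(\tau_n)$.
So identities between natural operations can be checked on these universal classes.

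Write $h=\MGL(-)\otimes_{\MU_*}\Lambda$, in homology and in cohomology.
The orientation $\beta^{-1}(1-[\OO(-1)])$ of $\KGL$ has formal group law $x+y-\beta xy$.
Theorem \ref{theorem:universal} therefore gives a natural, multiplicative, $\Lambda$-linear map $\Theta\colon h\to\KGL$.
In the other direction, view the classes $1$ and $x$ on $\PP^\infty$ as maps $e\colon\RR\to\MGL$ and $x\colon\RR\to\Sigma^{2,1}\MGL$.
Define a natural operation $\Psi\colon\RR\to h$ by
\[
\Psi(w)=e(w)\otimes1-x(w)\otimes\beta.
\]
Then $\Psi\lb{L}=1-\beta c(L)$, and the formal group law of $h$ says that $\Psi\lb{L\otimes L'}=\Psi\lb{L}\,\Psi\lb{L'}$.
Let $L$ and $L'$ be the tautological bundles of the factors of $\PP^1\times\PP^N$.
By \eqref{eq:bott},
\[
\sigma\times\Psi(\beta\lb{L'})=\Psi\bigl(\lb{L'}-\lb{L\otimes L'}\bigr)=(1-\Psi\lb{L})\Psi\lb{L'}=\sigma\times\beta\Psi\lb{L'}.
\]
Since $\sigma\times-$ is split injective, $\Psi$ commutes with $\beta$.
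By Theorem \ref{theorem:snaith} it extends to a natural $\Lambda$-linear operation $\Psi\colon\KGL\to h$.
We have $\Theta\Psi=\id$, because this holds on $[\OO(-1)]$.

It remains to see that $\Psi\Theta$ fixes $u(\tau_n)=\thc(\tau_n)$.
Let $V=\pi^*\tau_n=L_1\oplus\dots\oplus L_n$ be as in Corollary \ref{corollary:splitting}.
The maps
\[
\MGL^{*,*}(\Th(\tau_n))\longrightarrow\MGL^{*,*}(\Th(V))\longrightarrow\MGL^{*,*}(\PP(V\oplus\OO))
\]
are split injections of $\MU_*$-modules, so they remain injective for $h$.
The image of $\thc(\tau_n)$ is
\[
\prod_i\bigl(c(L_i)-x\bigr)=\beta^{-n}\prod_i\bigl(\Psi[\OO(-1)]-\Psi[L_i]\bigr).
\]
This is a $\Lambda$-linear combination of classes $\Psi[L]$, so $\Psi\Theta$ fixes it.
Hence $\Theta$ is an isomorphism.

Now work over $S$, and let $\LK$ be a Tate object representing $h$.
We have obtained a natural isomorphism $\gamma\colon\KGL_{0,0}(-)\to\LK_{0,0}(-)$.
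By Theorem \ref{theorem:snaith}, $\KGL$ is the homotopy colimit of spectra $C_n=\Sigma^{-2n,-n}\Sigma^\infty\PP^{N_n}_+$, for $N_n$ increasing fast enough.
Each $C_n$ is built from finitely many spheres, as $\PP^N/\PP^{N-1}\simeq\TT^N$.
Thus $\KGL$ is a Tate object and $C_n$ has a dual $DC_n$.

Apply $\gamma$ to the structure maps $\iota_n\in[C_n,\KGL]=\KGL_{0,0}(DC_n)$.
This gives compatible maps $C_n\to\LK$, which extend to a map $g\colon\KGL\to\LK$.
Every element of $\KGL_{0,0}(Y)$ is the image of some $\iota_n$ under a map $DC_n\to Y$, so $g$ induces $\gamma$.
Taking $Y$ to be the spheres, we find that the cofiber of $g$ is a Tate object with vanishing $\pi_{*,*}$.
It is therefore zero.
\end{proof}

\begin{remark}
We have neither used nor reproved the general motivic Landweber exact functor theorem \cite{NSO2}.
Its extension to nonregular bases in \cite{NSO1} does, however, follow from the case of $\Z$ by the same adjunction.
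For a Tate object $\EE$ over $\Z$, the map $\EE\wedge f_*Y\to f_*(f^*\EE\wedge Y)$ is invertible, because this holds for spheres and $f_*$ preserves sums.
Hence $(f^*\EE)_{*,*}(Y)\cong\EE_{*,*}(f_*Y)$.
Apply this to the Landweber spectrum over $\Z$ and to $\MGL$, which is a Tate object by \cite{DI}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AHI} T.~Annala, M.~Hoyois and R.~Iwasa, \emph{Algebraic cobordism and a Conner--Floyd isomorphism for algebraic $K$-theory}, arXiv:2303.02051.

\bibitem{AI} T.~Annala and R.~Iwasa, \emph{Motivic spectra and universality of $K$-theory}, arXiv:2204.03434.

\bibitem{Be} J.~C.~Becker, \emph{Characteristic classes and $K$-theory}, in Lecture Notes in Math.\ 428, Springer, 1974.

\bibitem{CF} P.~E.~Conner and E.~E.~Floyd, \emph{The relation of cobordism to $K$-theories}, Lecture Notes in Math.\ 28, Springer, 1966.

\bibitem{DI} D.~Dugger and D.~C.~Isaksen, \emph{Motivic cell structures}, Algebr.\ Geom.\ Topol.\ 5 (2005).

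\bibitem{GS} D.~Gepner and V.~Snaith, \emph{On the motivic spectra representing algebraic cobordism and algebraic $K$-theory}, Doc.\ Math.\ 14 (2009), 359--396.

\bibitem{Gro} A.~Grothendieck, \emph{La th\'eorie des classes de Chern}, Bull.\ Soc.\ Math.\ France 86 (1958).

\bibitem{JP} R.~Joshua and P.~Pelaez, \emph{The motivic Segal--Becker theorem}, arXiv:2107.02261.

\bibitem{J} J.-P.~Jouanolou, \emph{Une suite exacte de Mayer--Vietoris en $K$-th\'eorie alg\'ebrique}, in Lecture Notes in Math.\ 341, Springer, 1973.

\bibitem{MV} F.~Morel and V.~Voevodsky, \emph{$\A^1$-homotopy theory of schemes}, Publ.\ Math.\ IH\'ES 90 (1999).

\bibitem{NSO1} N.~Naumann, M.~Spitzweck and P.~A.~{\O}stv{\ae}r, \emph{Chern classes, $K$-theory and Landweber exactness over nonregular base schemes}, in Motives and algebraic cycles, Fields Inst.\ Commun.\ 56, 2009.

\bibitem{NSO2} N.~Naumann, M.~Spitzweck and P.~A.~{\O}stv{\ae}r, \emph{Motivic Landweber exactness}, Doc.\ Math.\ 14 (2009).

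\bibitem{P} I.~Panin (after I.~Panin and A.~Smirnov), \emph{Oriented cohomology theories of algebraic varieties}, $K$-Theory 30 (2003).

\bibitem{PPR1} I.~Panin, K.~Pimenov and O.~R\"ondigs, \emph{On Voevodsky's algebraic $K$-theory spectrum $\mathrm{BGL}$}, arXiv:0709.3905.

\bibitem{PPR2} I.~Panin, K.~Pimenov and O.~R\"ondigs, \emph{On the relation of Voevodsky's algebraic cobordism to Quillen's $K$-theory}, Invent.\ Math.\ 175 (2009); arXiv:0709.4124.

\bibitem{PPR3} I.~Panin, K.~Pimenov and O.~R\"ondigs, \emph{A universality theorem for Voevodsky's algebraic cobordism spectrum}, Homology Homotopy Appl.\ 10 (2008).

\bibitem{QZ} R.~Quinn and Q.~Zhu, \emph{Structured Real Snaith equivalences}, arXiv:2606.23309.

\bibitem{Sch} S.~Schwede, \emph{Equivariant $K$-theory as a global localization}, arXiv:2610.21675.

\bibitem{Se} G.~Segal, \emph{The stable homotopy of complex projective space}, Quart.\ J.\ Math.\ Oxford 24 (1973).

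\bibitem{Sn1} V.~Snaith, \emph{Algebraic cobordism and $K$-theory}, Mem.\ Amer.\ Math.\ Soc.\ no.\ 221 (1979).

\bibitem{Sn2} V.~Snaith, \emph{Localized stable homotopy of some classifying spaces}, Math.\ Proc.\ Cambridge Philos.\ Soc.\ 89 (1981).

\bibitem{SO} M.~Spitzweck and P.~A.~{\O}stv{\ae}r, \emph{The Bott inverted infinite projective space is homotopy algebraic $K$-theory}, Bull.\ Lond.\ Math.\ Soc.\ 41 (2009).

\bibitem{Ve} G.~Vezzosi, \emph{Brown--Peterson spectra in stable $\A^1$-homotopy theory}, Rend.\ Sem.\ Mat.\ Univ.\ Padova 106 (2001).

\bibitem{V} V.~Voevodsky, \emph{$\A^1$-homotopy theory}, Doc.\ Math., Extra Vol.\ ICM 1998, I, 579--604.

\end{thebibliography}

\end{document}
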